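\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Continuous families of higher genus minimal surfaces]{Continuous families of higher genus minimal surfaces in $S^5$ and $S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that compact minimal surfaces of genus $g\geq2$ in round spheres need not be isolated, even if they are not superminimal. There is a Riemann surface of genus $31$ with a real analytic family of linearly full conformal minimal immersions into $S^5$ which contains a continuum of non-isometric surfaces. We also find infinitely many non-superminimal families in $S^7$, by deforming finite covers of the bipolar surfaces of Lawson's surfaces $\eta_{k,k}$. The families are given by an explicit formula in terms of a parallel section of one of the associated flat connections. This section exists because a certain involution of the four-punctured sphere preserves all holonomies but not the induced metric.
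\end{abstract}

\maketitle

\section{Introduction}
Two classes of compact minimal surfaces in round spheres are known to come in continuous families. The first consists of the superminimal surfaces. They are projections of holomorphic curves and exist in every genus, see \cite{C}, \cite{Br} and the recent paper \cite{Can}. They can be linearly full only in spheres of even dimension. The second consists of tori. Here the associated family of flat connections (\cite{Po}, \cite{U}) has abelian holonomy, and one deforms a torus by moving a line bundle on its spectral curve, see \cite{H}, \cite{FPPS}, \cite{Bu} and \cite{Car}.

For all other compact minimal surfaces, neither mechanism is available. Heller \cite{He1} proved that the holonomy of a minimal surface of genus $g\geq2$ in $S^3$ is generically non-abelian, and Kapouleas and Wiygul \cite{KW} proved that Lawson's surfaces $\xi_{g,1}$ are isolated. Since the Jacobi operator is self-adjoint, the expected dimension of the moduli space is zero. This leads to the question whether a compact minimal surface of genus $g\geq2$ in a sphere is always isolated up to congruence, unless it is superminimal. To our knowledge no counterexample was known in any sphere. Locally one can always deform by B\"acklund transformations, or equivalently by simple factor dressing (\cite{Po}, \cite{U}, \cite{BDLQ}). On a compact surface this requires a reducible connection at a spectral value off the unit circle, see \cite{He2}. Even then, a single parallel line yields only a single transform.

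We answer the question in the negative. Theorem \ref{five} gives a real analytic family of linearly full minimal surfaces of genus $31$ in $S^5$ in which each surface is isometric to only finitely many others. Theorem \ref{seven} gives infinitely many families of non-superminimal surfaces in $S^7$ with the same finiteness property. All these surfaces are unbranched. We do not claim that they are embedded, and the question remains open in $S^3$ and $S^4$.

Section \ref{sec:prelim} collects what we need about the associated family of flat connections.

In section \ref{sec:backlund} we start with an isotropic parallel section of one of these connections. After enlarging the sphere by two dimensions, we may add a constant isotropic vector to it. This turns one B\"acklund transformation into a curve of them, see proposition \ref{family}.

In section \ref{sec:reducible} we find the parallel sections. If the quotient of a minimal surface in $S^3$ by a group of symmetries is a sphere with cone points of orders $m,m,2,2$, then this quotient has a conformal involution which acts trivially on the holonomies. We show that the involution is an isometry, unless a connection inside the unit disc is reducible (proposition \ref{reducible}).

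In section \ref{sec:plateau} we use Lawson's reflection method to obtain surfaces on which the involution exchanges two arcs of different lengths. The last section combines these results.

\section{Minimal Surfaces in $S^n$}\label{sec:prelim}
We write $\ip{\cdot}{\cdot}$ for the complex bilinear extension of the Euclidean product, $|\cdot|$ for the hermitian norm, and $z$ for a holomorphic chart. All surfaces are connected. A map $f\colon M\to S^n$ from a Riemann surface is harmonic if
$$f_{z\bar z}=-ef,\qquad e=\ip{f_z}{f_{\bar z}}.$$
It is a conformal minimal immersion if moreover $\ip{f_z}{f_z}=0$ and $f_z\neq0$. In this case the induced metric is $2e|dz|^2$, and
$$\mathcal Q=\ip{f_{zz}}{f_{zz}}\,dz^4$$
is a holomorphic quartic differential. The immersion is superminimal if $\ip{\partial_z^jf}{\partial_z^kf}=0$ for all $j,k\geq1$. In particular, it is not superminimal if $\mathcal Q\neq0$.

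Define the $\mathfrak{so}(n+1)$-valued $1$-form $\phi$ by
$$\phi\,x=\ip xf\,df-\ip x{df}\,f,$$
and let $\phi=\phi'+\phi''$ be its type decomposition. The map $f$ is harmonic if and only if the connections
\begin{equation}\label{assoc}
d_f^\zeta=d+(\zeta^{-1}-1)\phi'+(\zeta-1)\phi'',\qquad\zeta\in\C^*,
\end{equation}
on $M\times\C^{n+1}$ are flat, see \cite{Po} and \cite{U}. They preserve $\ip\cdot\cdot$. The reflection in $f^\perp$ conjugates $d_f^\zeta$ into $d_f^{-\zeta}$.

\subsection{Surfaces in $S^3$}\label{sec:S3}
Identify $\C^4$ with the complex $2\times2$ matrices, so that $\ip xx=\det x$ and $S^3=\SU(2)$. For a conformal minimal immersion $f\colon M\to S^3$ we have
$$\phi\,x=\tfrac12(df\,f^{-1}x+x\,f^{-1}df).$$
Put $\Phi=\frac12\partial f\,f^{-1}$, so that $\frac12df\,f^{-1}=\Phi-\Phi^*$. The part of \eqref{assoc} which acts from the left is Hitchin's family \cite{H} of flat $\SL(2,\C)$-connections
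$$\nabla^\zeta=\nabla+\zeta^{-1}\Phi-\zeta\Phi^*,\qquad\nabla=d-\Phi+\Phi^*,$$
on $V=M\times\C^2$. These are unitary for $|\zeta|=1$. If $\ell\subset V$ is a $\nabla^\zeta$-parallel line bundle, then
\begin{equation}\label{plane}
E=\{x\mid \text{the image of $x$ lies in $\ell$}\}
\end{equation}
is a $d_f^\zeta$-parallel bundle of isotropic $2$-planes in $\C^4$.

The induced metric is a constant multiple of $\tr\Phi\Phi^*$. The field $\Phi$ is nilpotent, nowhere zero and holomorphic with respect to $\nabla''$. Hence $L=\ker\Phi$ is the only $\Phi$-invariant line bundle. It is holomorphic, and $L^{-2}$ is the canonical bundle. If $M$ is compact of genus $g$, then
\begin{equation}\label{degree}
\deg L=1-g,\qquad\deg V/L=g-1.
\end{equation}
For $g\geq2$ the holonomy of $\nabla^\zeta$ is non-abelian for generic $\zeta$, by \cite[Section 5]{He1}. By analyticity it is non-abelian for some $\zeta\in S^1$, and there it is irreducible because it is unitary. Consequently it is irreducible outside a discrete subset of $\C^*$.

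\subsection{The bipolar surface}\label{sec:bipolar}
Let $N$ be the unit normal of $f\colon M\to S^3$, and let $Q=q\,dz^2$, $q=\ip{f_{zz}}N$, be the Hopf differential. Then
$$f_{zz}=(\log e)_zf_z+qN,\qquad N_z=-\frac qe f_{\bar z},$$
so the quartic differential of $f$ is $Q^2$. Lawson's bipolar surface \cite{L}
$$b=f\wedge N\colon M\to S^5\subset\Lambda^2\R^4$$
is again a conformal minimal immersion. Up to multiples of $f_z\wedge N$ and $f\wedge f_{\bar z}$ we have $b_{zz}=-\frac{2q}ef_z\wedge f_{\bar z}$. Thus its quartic differential is $-4Q^2$.

Write $b=(\nu_++\nu_-)/\sqrt2$ according to $\Lambda^2\R^4=\Lambda_+\oplus\Lambda_-$. We need the associated families of the Gauss maps $\nu_\pm\colon M\to S^2\subset\Lambda_\pm$. Decompose
$$d=D+\phi+\psi,\qquad\psi\,x=\ip xN\,dN-\ip x{dN}\,N.$$
The connection $D$ annihilates $f$ and $N$, and it preserves $\C f_z$ and $\C f_{\bar z}$. On $\Lambda_\pm$ it annihilates $\nu_\pm$, whereas $\phi+\psi$ acts by infinitesimal rotations about axes perpendicular to $\nu_\pm$. Therefore $d^\xi_{\nu_\pm}$ is the connection induced on $\Lambda_\pm\otimes\C$ by
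$$D+\xi^{-1}(\phi'+\psi')+\xi(\phi''+\psi'').$$
Let $k_\xi$ be the $\SO(4,\C)$-valued map which fixes $f$ and $N$, multiplies $f_z$ by $\xi$ and multiplies $f_{\bar z}$ by $\xi^{-1}$. It commutes with $D$. Conjugation by $k_\xi$ multiplies $\phi',\psi''$ by $\xi$ and $\phi'',\psi'$ by $\xi^{-1}$. So
\begin{equation}\label{gauss}
d^\xi_{\nu_\pm}=k_\xi\circ d_f^{\xi^2}\circ k_\xi^{-1}\quad\text{on }\Lambda_\pm\otimes\C,\qquad k_\xi\nu_\pm=\nu_\pm.
\end{equation}

\section{B\"acklund transformations: From parallel sections to families}\label{sec:backlund}
The transformation of this section is a composition of two B\"acklund transformations in the sense of Pohlmeyer \cite{Po}. It is a case of Uhlenbeck's dressing \cite{U}. We write it as a double Moutard transformation, compare with \cite{TT}, and verify everything directly. The symbol $\bar u_z$ means $\partial_z\bar u$.

\begin{Def}
A \emph{Moutard pair} for a harmonic map $f\colon M\to S^n$ consists of smooth maps $u\colon M\to\C$, $u\not\equiv0$, and $F\colon M\to\C^{n+1}$ such that
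\begin{gather}
F_z=uf_z-u_zf,\qquad F_{\bar z}=u_{\bar z}f-uf_{\bar z},\label{moutard}\\
\ip FF=u^2,\qquad\ip Ff=\mu u,\label{constraints}
\end{gather}
where $\mu\neq-1$ is a constant with $\Re\mu<0$.
\end{Def}

The integrability condition of \eqref{moutard} is $uf_{z\bar z}=u_{z\bar z}f$. Hence $u_{z\bar z}=-eu$, the function $u$ is real analytic, and $\{u\neq0\}$ is dense.

\begin{Lem}\label{pair}
Let $0<|\zeta|<1$, and let $y=uf+w$, $\ip wf=0$, be an isotropic $d_f^\zeta$-parallel section. If $u\equiv0$, then $y$ is constant. Otherwise $u$ and
$$F=\frac{2w+(\zeta+\zeta^{-1})uf}{\zeta-\zeta^{-1}}$$
form a Moutard pair with $\mu=(\zeta^2+1)/(\zeta^2-1)$.
\end{Lem}
\begin{proof}
The component of $d^\zeta_fy=0$ along $f$ says $\ip w{f_z}=\zeta u_z$ and $\ip w{f_{\bar z}}=\zeta^{-1}u_{\bar z}$. The full equation then becomes
$$w_z=-\zeta^{-1}uf_z-\zeta u_zf,\qquad w_{\bar z}=-\zeta uf_{\bar z}-\zeta^{-1}u_{\bar z}f.$$
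This gives the first claim and \eqref{moutard}. Equation \eqref{constraints} follows from $\ip ww=-u^2$.
\end{proof}

\begin{Lem}\label{step}
Let $f,h$ be smooth maps from an open subset of $\C$ to $\C^{n+1}$ such that $\ip ff=\ip hh=1$ and such that $\ip fh\neq-1$ is constant. Suppose that $F=uh$ satisfies \eqref{moutard} for a function $u$ without zeros. Then:
\begin{enumerate}
\item $f_{z\bar z}=-ef$ and $h_{z\bar z}=-(e+2(\log u)_{z\bar z})h$, where $e=-u_{z\bar z}/u$;
\item $h_z$ is the image of $f_z$ under a complex orthogonal reflection;
\item if $\ip{f_z}{f_z}\equiv0$, then $\ip{h_{zz}}{h_{zz}}=\ip{f_{zz}}{f_{zz}}$.
\end{enumerate}
\end{Lem}
\begin{proof}
With $\alpha=u_z/u$ and $\beta=u_{\bar z}/u$, equation \eqref{moutard} reads
\begin{equation}\label{symmetric}
(f-h)_z=\alpha(f+h),\qquad(f+h)_{\bar z}=\beta(f-h).
\end{equation}
This system is unchanged under $(f,h,u)\mapsto(h,f,1/u)$. The integrability condition of \eqref{moutard} therefore gives $uf_{z\bar z}=u_{z\bar z}f$ and $h_{z\bar z}=u(1/u)_{z\bar z}h$, which is (1).

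Put $S=f+h$. Then $\ip SS$ is a non-zero constant, and $2\ip{f_z}S=\ip{S_z+\alpha S}S=\alpha\ip SS$. So $h_z=f_z-\alpha S$ is the reflection of $f_z$ in $S^\perp$.

If $f_z$ is isotropic, so is $h_z$, and the parallelogram law gives $\ip{S_z}{S_z}=-\alpha^2\ip SS$. Hence
$$\ip{f_{zz}}{f_{zz}}-\ip{h_{zz}}{h_{zz}}=\ip{\alpha_zS+\alpha S_z}{S_{zz}}
=-\alpha_z\ip{S_z}{S_z}+\tfrac\alpha2\ip{S_z}{S_z}_z=0.\qedhere$$
\end{proof}

\begin{Lem}\label{double}
Let $(u,F)$ be a Moutard pair for a conformal minimal immersion $f\colon M\to S^n$, and assume that $W=|F|^2+|u|^2$ has no zeros. Put $T=W/(\mu+\bar\mu)$. Then
$$\hat f=f-\frac{u\bar F+\bar uF}T$$
is a conformal minimal immersion into $S^n$ with the same quartic differential as $f$, and $\hat e=e+2(\log W)_{z\bar z}$.
\end{Lem}
\begin{proof}
The map $\hat f$ is smooth and real, and \eqref{constraints} gives
$$\ip{\hat f}{\hat f}=1-\frac{2(\mu+\bar\mu)|u|^2}T+\frac{2|u|^2W}{T^2}=1.$$
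Differentiating $\ip Ff=\mu u$ and its conjugate yields
\begin{equation}\label{tangent}
\ip F{f_z}=(\mu+1)u_z,\qquad\ip{\bar F}{f_z}=(\bar\mu-1)\bar u_z.
\end{equation}
From this and \eqref{moutard} we obtain
\begin{equation}\label{dT}
T_z=u\bar u_z-u_z\bar u,\qquad T_{\bar z}=u_{\bar z}\bar u-u\bar u_{\bar z}.
\end{equation}

On $\{u\neq0\}$ put $h=F/u$ and $\vartheta=T/u$. Lemma \ref{step} applies to $(f,h,u)$. We claim that it also applies to $(h,\hat f,\vartheta)$. First, $\ip h{\hat f}=\mu-W/T=-\bar\mu\neq-1$. Next, \eqref{moutard}, \eqref{symmetric} and \eqref{dT} give
\begin{align*}
(\bar F+\bar uh)_z&=(\bar u_z-\alpha\bar u)(f+h)=(\vartheta_z+\alpha\vartheta)(f+h),\\
(\bar F+\bar uh)_{\bar z}&=(\beta\bar u-\bar u_{\bar z})(f-h)=(\vartheta_{\bar z}+\beta\vartheta)(f-h).
\end{align*}
Since $\vartheta\hat f=\vartheta f-(\bar F+\bar uh)$, another use of \eqref{symmetric} shows
$$(\vartheta\hat f)_z=\vartheta h_z-\vartheta_zh,\qquad(\vartheta\hat f)_{\bar z}=\vartheta_{\bar z}h-\vartheta h_{\bar z}.$$
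This proves the claim. All assertions follow on $\{u\neq0\}$, and all except $\hat f_z\neq0$ extend to $M$ by continuity.

Suppose that $u=0$ and $\hat f_z=0$ at some point. There $F$ is isotropic and $Tf_z=u_z\bar F+\bar u_zF$. Pairing with $F$ and with $\bar F$, and using \eqref{tangent}, we get $(1-\bar\mu)u_z=0$ and $(1+\mu)\bar u_z=0$. Hence $f_z=0$, a contradiction.
\end{proof}

\begin{Pro}\label{family}
Let $M$ be compact of genus $g\geq2$. Let $(u,F)$ be a Moutard pair for a conformal minimal immersion $f\colon M\to S^n$ such that $u$ and $\bar u$ are linearly independent over $\C$. Put $c=-2\Re\mu$ and $W=|F|^2+|u|^2$. Then
\begin{equation}\label{fs}
f_s=\Big(f+\frac{2cs^2\Re(\bar uF)}{1+s^2W},\ \frac{\sqrt2\,c\,s\,u}{1+s^2W}\Big)\colon M\to S^{n+2}\subset\R^{n+1}\oplus\C
\end{equation}
is a real analytic family, $s\in\R$, of conformal minimal immersions with $f_0=(f,0)$. They all have the same quartic differential, and each of them is isometric to only finitely many others.
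\end{Pro}
\begin{proof}
Regard $f$ as a map into $S^{n+2}$, and let $\epsilon=(e_{n+2}+ie_{n+3})/\sqrt2$, where $e_j$ is the standard basis. The vector $\epsilon$ is isotropic and orthogonal to $\C^{n+1}$. So $(su,sF+\epsilon)$ is a Moutard pair for $s\neq0$, and $|sF+\epsilon|^2+|su|^2=1+s^2W$ has no zeros. The map $\hat f$ of lemma \ref{double} for this pair is \eqref{fs}. Its metric is given by
$$e_s=e+2\big(\log(1+s^2W)\big)_{z\bar z}.$$

Assume that $e_s=e_t$ and $s^2\neq t^2$. Then the logarithm of $(1+s^2W)/(1+t^2W)$ is harmonic on $M$, so $W$ is constant. By \eqref{dT}, whose derivation did not use $W\neq0$, the function $\bar u/u$ is locally constant. By analyticity $u$ and $\bar u$ are linearly dependent, which was excluded. Thus the metrics for $s\geq0$ are pairwise distinct.

An isometry between two of these metrics is a holomorphic or anti-holomorphic automorphism of $M$, and there are only finitely many of those.
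\end{proof}

\section{Reducible connections over the four-punctured sphere}\label{sec:reducible}
Let $\Gamma$ be a cocompact Fuchsian group acting on the unit disc $\D$, such that $\D/\Gamma$ is a sphere with two cone points of order $m\geq3$ and two of order $2$. There is a M\"obius involution $\sigma$ of $\D/\Gamma$ which exchanges the two points of order $m$ and also the two points of order $2$. Let $f\colon\D\to S^3$ be a conformal minimal immersion with
$$f\circ\gamma=R(\gamma)f,\qquad\gamma\in\Gamma,$$
where $R\colon\Gamma\to\SO(4)$ is a homomorphism with finite image.

The following proof uses two ideas of Heller. From \cite{He2} we take the principle that two surfaces with the same holonomies can differ only through reducible connections. From \cite[Section 5]{He1} we take the extension of parallel homomorphisms to $\zeta=0$ and the degree argument there.

\begin{Pro}\label{reducible}
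Assume that $\sigma$ is not an isometry of the metric induced by $f$. Then there are $\zeta_0$ with $0<|\zeta_0|<1$ and a $d_f^{\zeta_0}$-parallel bundle $E\subset\D\times\C^4$ of isotropic $2$-planes such that $E\circ\gamma=R(\gamma)E$ for all $\gamma\in\Gamma$.
\end{Pro}
\begin{proof}
\emph{The holonomies are invariant under $\sigma$.}
The group $\Gamma$ and the lifts of $\sigma$ form a Fuchsian group of signature $(0;m,2,2,2)$. It has standard elliptic generators $a_1,a_2,\sigma,\sigma'$ with $a_1a_2\sigma\sigma'=1$. Here $a_1,a_2\in\Gamma$ have orders $m$ and $2$, and $\sigma,\sigma'$ now denote involutive lifts. Put $a_3=\sigma a_1\sigma$ and $a_4=\sigma a_2\sigma$. Then $a_1,\dots,a_4$ generate $\Gamma$ and $a_1a_2a_3a_4=1$. Let $\mathcal F$ be the group with these generators and this single relation. It is free of rank $3$ and acts on $\D$ through $\Gamma$. Conjugation by $\sigma$ is covered by the automorphism $\iota\colon a_j\mapsto a_{j+2}$ of $\mathcal F$, with indices modulo $4$.

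Write $R(a_j)x=p_jxq_j^{-1}$ with $p_j,q_j\in\SU(2)$, defined up to a common sign. At the fixed point of $a_j$, the map $R(a_j)$ fixes $f$ and $N$ and rotates the tangent plane by the angle of $a_j$. So $\tr p_2=\tr p_4=0$, and we can choose the signs of $p_1,p_3$ such that $\tr p_1=\tr p_3$. We choose the sign of $p_4$ such that $p_1p_2p_3p_4=1$. This defines $p\colon\mathcal F\to\SU(2)$ with finite image. The connections $\nabla^\zeta$ are equivariant under $p$, and the connections $\sigma^*\nabla^\zeta$ are equivariant under $p\circ\iota$.

Let $\rho_\zeta$ be the representation $v\mapsto p(a)\,v\circ a^{-1}$ of $\mathcal F$ on the $\nabla^\zeta$-parallel sections. The corresponding representation for $\sigma^*\nabla^\zeta$ is $\rho_\zeta\circ\iota$. Evaluation at the fixed point of $a_j$ shows that $A_j=\rho_\zeta(a_j)$ is conjugate to $p_j$. The character of an $\SL(2,\C)$-representation of $\mathcal F$ is determined by the traces of
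$$A_1,\quad A_2,\quad A_3,\quad A_4,\quad A_1A_2,\quad A_2A_3,\quad A_1A_3,$$
see \cite{Go}. Since $A_3A_4=(A_1A_2)^{-1}$ and $A_4A_1=(A_2A_3)^{-1}$, these seven traces are unchanged by $\iota$.

Consider smooth maps $G$ from $\D$ to the complex $2\times2$ matrices with
\begin{equation}\label{equivariant}
G\circ a=p(\iota a)\,G\,p(a)^{-1},\qquad a\in\mathcal F.
\end{equation}
All these maps, as well as $f$ and $f\circ\sigma$, are invariant under one subgroup of finite index in $\Gamma$. It acts freely because $f$ is an immersion. Its quotient $M'$ is a compact Riemann surface of genus $g'\geq2$. By section \ref{sec:S3}, applied to $M'$, the representation $\rho_\zeta$ is irreducible outside a discrete set $Z\subset\C^*$. For $\zeta\notin Z$ it is therefore isomorphic to $\rho_\zeta\circ\iota$, and the solutions of \eqref{equivariant} and
\begin{equation}\label{intertwine}
\sigma^*\nabla^\zeta\circ G=G\circ\nabla^\zeta
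\end{equation}
form a space of dimension $1$.

\emph{There is an entire family of solutions $G_\zeta\not\equiv0$.}
Multiply the $(1,0)$-part of \eqref{intertwine} by $\zeta$. The equation becomes $\mathcal D_\zeta G=0$, where $\mathcal D_\zeta$ is polynomial in $\zeta\in\C$. Its $(0,1)$-part is elliptic. As an operator from the $W^{1,2}$-maps on $M'$ satisfying \eqref{equivariant} to $L^2$, it thus has closed range and finite dimensional kernel.

Near any $\zeta_*\in\C$, Lyapunov--Schmidt reduction identifies $\ker\mathcal D_\zeta$ with the kernel of a holomorphic family of linear maps defined on $\ker\mathcal D_{\zeta_*}$. The generic dimension of this kernel is $1$. Cramer's rule gives a non-zero holomorphic family of solutions. After division by a power of $\zeta-\zeta_*$ it does not vanish at $\zeta_*$. These local families span a holomorphic line bundle over $\C$, and we let $G_\zeta$ be a trivializing section. By elliptic regularity it is holomorphic with values in the smooth maps.

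For $\zeta\neq0$ the map $G_\zeta$ is parallel, so $\delta(\zeta)=\det G_\zeta$ is constant on $\D$. By continuity the same holds for $\zeta=0$, and $\delta$ is an entire function.

\emph{$\delta$ has no zero at $0$ or on $S^1$.}
The map $G_0$ is a holomorphic homomorphism from $(V,\nabla'')$ to $(V,\sigma^*\nabla'')$ with $(\sigma^*\Phi)G_0=G_0\Phi$. Suppose that $\delta(0)=0$. Wherever $G_0\neq0$, its kernel is a $\Phi$-invariant line and its image is a $\sigma^*\Phi$-invariant line. So $G_0$ is a non-zero holomorphic section of $\Hom(V/L,\sigma^*L)$ over $M'$. By \eqref{degree}, applied to $f$ and $f\circ\sigma$, this bundle has degree $2-2g'<0$, a contradiction.

For $|\zeta|=1$ both connections are unitary, so $G_\zeta^*G_\zeta$ is an equivariant parallel endomorphism. It is a scalar for $\zeta\notin Z$ by Schur's lemma, and then for all $\zeta\in S^1$ by continuity. Thus $G_\zeta$ is a non-zero multiple of a unitary map.

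\emph{$\delta$ has a zero in the unit disc.}
Otherwise $B_\zeta=G_\zeta/\sqrt{\delta(\zeta)}$ is holomorphic near $|\zeta|\leq1$ and $\SU(2)$-valued for $|\zeta|=1$. On the circle its entries satisfy $B_{22}=\bar B_{11}$ and $B_{21}=-\bar B_{12}$, so they are independent of $\zeta$. Hence $B_0$ is unitary and $\sigma^*\Phi=B_0\Phi B_0^{-1}$. Then $\sigma$ is an isometry, contrary to our assumption.

So $\delta(\zeta_0)=0$ for some $0<|\zeta_0|<1$. The parallel map $G_{\zeta_0}$ has rank $1$ everywhere. Its kernel $\ell$ is $\nabla^{\zeta_0}$-parallel and equivariant under $p$. Define $E$ by \eqref{plane}.
\end{proof}

\section{Minimal surfaces from geodesic quadrilaterals}\label{sec:plateau}
We follow Lawson \cite{L}. Let $\mathcal P\subset S^3$ be an embedded geodesic quadrilateral which lies in no great sphere. Let its angles at the vertices $P_1,\dots,P_4$ be $\pi/m_1,\dots,\pi/m_4$, where the $m_j$ are $m,m,2,2$ in some order and $m\geq3$. Call a non-zero linear form on $\R^4$ \emph{supporting} if it is non-negative on $\mathcal P$. We assume:
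\begin{itemize}
\item[$(*)$] each edge lies in the kernel of a supporting form, and each vertex lies in the kernels of two linearly independent supporting forms.
\end{itemize}
By a \emph{Plateau solution} we mean a minimizer of the energy among the continuous $W^{1,2}$-maps of the closed disc which parametrize $\mathcal P$ monotonically on the boundary. Such maps exist by \cite{M}. They are conformal and harmonic, have least area, and are homeomorphisms on the boundary. By \cite{Gu} they have no interior branch points.

The double of the disc, with cone points of orders $m_j$ at the preimages $v_j$ of the vertices, is a hyperbolic orbifold. Uniformization identifies the disc conformally with a geodesic quadrilateral in $\D$ with angles $\pi/m_j$. Let $t_{12},t_{23},t_{34},t_{41}$ be the reflections in its sides. Let $\Gamma$ be the orientation preserving subgroup of the group they generate. Let $H_{12},H_{23},H_{34},H_{41}\in\SO(4)$ be the half-turns about the edges of $\mathcal P$. The two half-turns at $P_j$ have a product of order $m_j$, so $R(t_{jk})=H_{jk}$ defines a homomorphism.

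\begin{Lem}\label{plateau}
Every Plateau solution for $\mathcal P$ extends to an $R$-equivariant conformal minimal immersion $f\colon\D\to S^3$.
\end{Lem}
\begin{proof}
Let $l$ be a supporting form. Folding $S^3$ onto the hemisphere $l\geq0$ changes neither the energy nor the boundary values of $f$. So the folded map is again a Plateau solution. Hence $|l\circ f|$ is smooth and superharmonic in the open disc. It is not identically zero, and therefore $l\circ f>0$ in the open disc.

By boundary regularity and the reflection principle (\cite[Sections 3 and 4]{L}), $f$ extends analytically across each open edge by the half-turn about this edge. By $(*)$ and the Hopf lemma there is no branch point on the open edges. Repeated reflection gives a continuous equivariant map on $\D$, which is a conformal minimal immersion away from the translates of the $v_j$. It has locally finite energy, so it is smooth by \cite{SU}.

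In a chart centered at $v_j$ we have $f=P_j+\Re(Az^k)+O(|z|^{k+1})$ with $k\geq1$ and $A\neq0$ isotropic. The leading term maps the corner at $v_j$ onto a planar sector of angle $k\pi/m_j$ in $T_{P_j}S^3$, whose bounding rays are tangent to the two edges. By $(*)$ this sector lies in the intersection of two half-spaces with different boundary planes. So $k\pi/m_j\leq\pi$. Then $k\pi/m_j$ is the angle between the edges, and $k=1$.
\end{proof}

The sides of the quadrilateral form a circle in $\D/\Gamma$ through the four cone points. The involution $\sigma$ of section \ref{sec:reducible} preserves this circle and permutes the sides. It cannot be an isometry if it exchanges two sides whose images in $S^3$ have different lengths.

\begin{Exa}\label{eta}
Let $m\geq3$ and
$$P_1=e_1,\quad P_2=e_4,\quad P_3=-e_4,\quad P_4=\sin\tfrac\pi m\,e_3+\cos\tfrac\pi m\,e_4.$$
The edge $P_2P_3$ is the half circle through $\cos\frac\pi m\,e_1+\sin\frac\pi m\,e_2$, and the other edges are shortest arcs. This is the polygon of Lawson's surface $\eta_{m-1,m-1}$. Its angles are $\frac\pi m,\frac\pi m,\frac\pi2,\frac\pi2$. The forms $x_2$, $x_3$ and $x_1\sin\frac\pi m-x_2\cos\frac\pi m$ verify $(*)$. The four half-turns preserve the splitting $\R^2\oplus\R^2$ and act on each summand by symmetries of a regular $2m$-gon. So $R$ has finite image. The involution $\sigma$ exchanges $v_2v_3$ and $v_1v_4$, which have lengths $\pi$ and $\pi/2$. Thus proposition \ref{reducible} applies.
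\end{Exa}

\begin{Exa}\label{kite}
Identify $\R^4$ with $\{x\in\R^5\mid\sum x_j=0\}$, and join the points
\begin{align*}
P_1&=\tfrac1{\sqrt2}(1,0,0,0,-1),&P_2&=\tfrac12(1,1,0,-1,-1),\\
P_3&=\tfrac1{\sqrt2}(0,-1,0,0,1),&P_4&=\tfrac12(1,1,-1,0,-1)
\end{align*}
by shortest arcs. (With $-P_3$ in place of $P_3$ one gets a rhombus adapted to the regular $4$-simplex, whose symmetry group is used in \cite{KPS}.) The vertices are linearly independent, and the dual basis verifies $(*)$. We have
\begin{gather*}
\ip{P_1}{P_2}=\ip{P_1}{P_4}=\tfrac1{\sqrt2},\qquad\ip{P_3}{P_2}=\ip{P_3}{P_4}=-\tfrac1{\sqrt2},\\
\ip{P_1}{P_3}=-\tfrac12,\qquad\ip{P_2}{P_4}=\tfrac34.
\end{gather*}
So the angles are $\frac\pi3,\frac\pi2,\frac\pi3,\frac\pi2$. In terms of permutations of the coordinates,
\begin{align*}
H_{12}&=-(15)(24),&H_{23}&=-(14)(25),\\
H_{34}&=-(13)(25),&H_{41}&=-(15)(23).
\end{align*}
The group $R(\Gamma)$ consists of even permutations and contains $(234)$, $(134)$ and $(12)(45)$. Hence $R(\Gamma)$ is the alternating group $\mathfrak A_5$, which acts irreducibly on $\R^4$. The involution $\sigma$ exchanges $v_1v_2$ and $v_3v_4$, which have lengths $\pi/4$ and $3\pi/4$. Thus proposition \ref{reducible} applies.
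\end{Exa}

The reflection $\tau=(34)$ fixes $P_1,P_3$ and exchanges $P_2,P_4$. We need a solution which shares this symmetry.

\begin{Lem}\label{mirror}
The quadrilateral of example \ref{kite} has a Plateau solution whose extension satisfies $f\circ t_0=\tau f$, where $t_0$ is the hyperbolic reflection in the diagonal $v_1v_3$.
\end{Lem}
\begin{proof}
Take any Plateau solution $f$. Let $l$ be the linear form with $l(P_j)=1$ for all $j$. Then $l\circ f>0$ on the closed disc, and $r=(x_3-x_4)\circ f/(l\circ f)$ solves $\operatorname{div}((l\circ f)^2\operatorname{grad}r)=0$. It is positive on one open boundary arc from $v_1$ to $v_3$ and negative on the other.

We use Rad\'o's argument. By the maximum principle every component of $\{r>0\}$ reaches the positive arc, so $\{r>0\}$ is connected. The same holds for $\{r<0\}$. An interior critical zero of $r$ would have at least four adjacent sectors of alternating signs, which is impossible by the Jordan curve theorem. So the interior zero set is a smooth curve whose ends tend to $v_1$ or $v_3$. By the maximum principle its closure contains no Jordan curve. It is therefore a single arc from $v_1$ to $v_3$.

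This arc cuts the disc into two Jordan domains. Take one with at most half of the energy. Parametrize it conformally by a half disc, with the arc corresponding to the diameter, and extend by $f(\bar z)=\tau f(z)$. The new map spans $\mathcal P$ and has no larger energy, so it is a Plateau solution. Complex conjugation preserves its marked points with their orders. By uniqueness of the uniformization it corresponds to a hyperbolic reflection, which must be $t_0$. The identity $f\circ t_0=\tau f$ extends to $\D$ by analyticity.
\end{proof}

\section{The families in $S^5$ and $S^7$}

\begin{The}\label{five}
There are a compact Riemann surface $M$ of genus $31$ and a real analytic family of conformal minimal immersions
$$f_s\colon M\to S^5,\qquad s\in\R,$$
such that $f_0$ lies in a great $3$-sphere and $f_s$ is linearly full for $s\neq0$. No $f_s$ is superminimal, and each is isometric to only finitely many others.
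\end{The}
\begin{proof}
Let $f\colon\D\to S^3$ be the immersion of lemma \ref{mirror}, and let $\zeta_0$ and $E$ be given by proposition \ref{reducible}. Put
$$\kappa=t_0t_{12},\qquad\kappa'=t_{23}t_0.$$
These are rotations of order $6$ about $v_1$ and $v_3$, and $\kappa'\kappa$ has order $2$. They generate a triangle group $\Delta$, and $\Gamma$ is its subgroup of index $2$ formed by the words of even length in $\kappa,\kappa'$. The equivariance of $f$ extends $R$ to $\Delta$, with $\det R(\kappa)=\det R(\kappa')=-1$.

Since $\kappa$ is holomorphic and normalizes $\Gamma$, the bundle
$$E'=R(\kappa)^{-1}E\circ\kappa$$
is again $d_f^{\zeta_0}$-parallel and $\Gamma$-equivariant. As $\det R(\kappa)=-1$, the isotropic planes $E$ and $E'$ belong to opposite rulings of the quadric. So $E\cap E'$ is a parallel isotropic line bundle. Since $\kappa^2\in\Gamma$, it is equivariant under all of $\Delta$. Let $y$ be a parallel section which spans it. Then
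$$y\circ\gamma=\theta(\gamma)R(\gamma)y,\qquad\gamma\in\Delta,$$
for a character $\theta\colon\Delta\to\C^*$.

At $v_1$ the map $R(\kappa)$ fixes $f$, reverses $N$ and rotates the tangent plane by $\pm\pi/3$. Its only isotropic eigenvectors have the eigenvalues $e^{\pm i\pi/3}$. Hence $\theta(\kappa)\in\{e^{\pm i\pi/3}\}$, and in the same way $\theta(\kappa')\in\{e^{\pm i\pi/3}\}$. Since $\theta(\kappa'\kappa)=\pm1$, these two numbers are inverse to each other. So $\theta(\Gamma)$ is the group $\Z_3$ of third roots of unity.

The homomorphism $(R,\theta)\colon\Gamma\to\mathfrak A_5\times\Z_3$ is surjective, because $\mathfrak A_5$ is simple. Its kernel $\Gamma_0$ has index $180$, and it acts freely because $f$ is an immersion. The orbifold Euler characteristic of $\D/\Gamma$ is $-\frac13$. So $M=\D/\Gamma_0$ has Euler characteristic $-60$ and genus $31$.

Both $f$ and $y$ descend to $M$. The function $u=\ip yf$ is not identically zero, for otherwise $y$ would be a constant vector orthogonal to the image of $f$, which spans $\R^4$. Lemma \ref{pair} gives a Moutard pair on $M$ with
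$$u\circ\gamma=\theta(\gamma)u,\qquad F\circ\gamma=\theta(\gamma)R(\gamma)F.$$
As $\theta\neq\bar\theta$, the functions $u$ and $\bar u$ are linearly independent. Proposition \ref{family} now yields the family $f_s$. Its quartic differential is $Q^2$, and $Q\neq0$ since $f$ is not totally geodesic.

Finally, \eqref{fs} shows that $f_s\circ\gamma=(R(\gamma)\oplus\theta(\gamma))f_s$ for $\gamma\in\Gamma$. So the span of the image of $f_s$ is a submodule of $\R^4\oplus\C$, a sum of two non-isomorphic irreducible real $\Gamma$-modules. It does not lie in $\C$, because $f_s$ is an immersion. For $s\neq0$ it does not lie in $\R^4$, because $u\not\equiv0$. Hence $f_s$ is linearly full.
\end{proof}

For the bipolar surface no additional mirror symmetry is needed.

\begin{The}\label{seven}
Let $f\colon\D\to S^3$ satisfy the assumptions of proposition \ref{reducible}. Then there are a torsion free subgroup $\Gamma_0\subset\Gamma$ of finite index and a real analytic family of conformal minimal immersions
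$$b_s\colon\D/\Gamma_0\to S^7,\qquad s\in\R,$$
such that $b_0$ is the bipolar surface of $f$. No $b_s$ is superminimal, and each is isometric to only finitely many others. In particular, this holds for the surfaces $\eta_{m-1,m-1}$ of example \ref{eta}, for every $m\geq3$.
\end{The}
\begin{proof}
Let $Y_+$ be a parallel section which spans $\Lambda^2E$. It is isotropic and lies in one of the spaces $\Lambda_\pm\otimes\C$, say in $\Lambda_+\otimes\C$. We have
$$Y_+\circ\gamma=\theta(\gamma)R(\gamma)Y_+$$
for a character $\theta$ of $\Gamma$. It has finite order, since $\Gamma$ is generated by finitely many elements of finite order. The map $R(a_1)$ acts on $\Lambda_+$ as a rotation of order $m$, and its fixed vector is not isotropic. Evaluation at the fixed point of $a_1$ shows that $\theta(a_1)$ has order $m\geq3$. So $\theta\neq\bar\theta$.

Let $-Y_-$ be the image of $Y_+$ under the reflection in $f^\perp$. Then $Y_-$ is an isotropic $d_f^{-\zeta_0}$-parallel section of $\Lambda_-\otimes\C$, and $\ip{Y_-}b=\ip{Y_+}b$. Choose $\xi_\pm$ with $\xi_\pm^2=\pm\zeta_0$. By \eqref{gauss} the sections $y_\pm=k_{\xi_\pm}Y_\pm$ are isotropic and parallel for $d_{\nu_\pm}^{\xi_\pm}$, and
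$$\ip{y_+}{\nu_+}=\ip{y_-}{\nu_-}=\sqrt2\,\ip{Y_+}b=:u.$$
If $u\equiv0$, then $y_\pm$ are constant by lemma \ref{pair}. Then $\nu_\pm$ are constant, being orthogonal to the real and imaginary parts of $y_\pm$. This is impossible because $b$ is an immersion.

So lemma \ref{pair} gives Moutard pairs $(u,F_\pm)$ for $\nu_\pm$ with the same function $u$. Put $F=(F_++F_-)/\sqrt2$. Then $(u,F)$ satisfies \eqref{moutard} for $b$. Moreover $\ip FF=u^2$ and $\ip Fb=\mu u$, where
$$\mu=\frac12\Big(\frac{\zeta_0+1}{\zeta_0-1}+\frac{\zeta_0-1}{\zeta_0+1}\Big)=\frac{\zeta_0^2+1}{\zeta_0^2-1}.$$
Hence $(u,F)$ is a Moutard pair for $b$. It descends to the quotient by $\Gamma_0=\ker R\cap\ker\theta$. This group has finite index and acts freely, so $\D/\Gamma_0$ is compact of genus at least $2$. Since $u\circ\gamma=\theta(\gamma)u$, the functions $u$ and $\bar u$ are linearly independent, and proposition \ref{family} applies. The quartic differential of $b_s$ is $-4Q^2$. It is non-zero, because a compact totally geodesic immersed surface in $S^3$ is a sphere.
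\end{proof}

\begin{Rem}
In example \ref{eta} the Hopf differential is invariant under a rotation of order $m$ about $v_1$, so it vanishes there to order at least $m-2$. Vanishing orders of the quartic differential do not change under unbranched coverings. Thus the families of theorem \ref{seven} are not coverings of finitely many examples. On the other hand, unbranched coverings of the surface in theorem \ref{five} give families in $S^5$ of every genus $30k+1$, $k\geq1$.
\end{Rem}

\begin{Rem}
In theorem \ref{five} the function $W$ has no zeros, because $y$ has none. As $s\to\pm\infty$, the immersions $f_s$ converge to the transform $\hat f\colon M\to S^3$ of lemma \ref{double}. So the family closes up to a loop, which joins $f$ to one of its B\"acklund transforms through linearly full surfaces in $S^5$. The isotropic vector $\epsilon$ needs two additional real dimensions, which is why the construction gives no family in $S^3$ or $S^4$.
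\end{Rem}

\end{document}
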